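\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conclusion}[theorem]{Conclusion}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{context}[theorem]{Context}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\acl}{{\rm acl}}
\newcommand{\tp}{{\rm tp}}
\newcommand{\cf}{{\rm cf}}
\newcommand{\Av}{{\rm Av}}
\newcommand{\Dom}{{\rm Dom}}
\newcommand{\Rang}{{\rm Rang}}
\newcommand{\rest}{{\restriction}}
\newcommand{\gC}{{\mathfrak C}}
\newcommand{\gA}{{\mathfrak A}}
\newcommand{\cC}{{\mathscr C}}
\newcommand{\cG}{{\mathscr G}}
\newcommand{\cH}{{\mathscr H}}
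\newcommand{\cK}{{\mathscr K}}
\newcommand{\cV}{{\mathscr V}}
\newcommand{\cX}{{\mathscr X}}
\newcommand{\br}{{\mathbf r}}
\newenvironment{PROOF}[2][\proofname]
 {\begin{proof}[#1]\renewcommand{\qedsymbol}{$\square_{\text{#2}}$}}
 {\end{proof}}

\begin{document}

\title[Definable isomorphisms for every theory]{Definable isomorphisms of atomic Boolean algebras for every first order theory, in ZFC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove in ZFC that every complete first order theory $T$ with infinite models has $\kappa^+$-compact models in which every isomorphism between interpreted atomic Boolean algebras is definable. The models have cardinality $(2^\kappa)^{++}$, for any infinite $\kappa$ with $|T|\le 2^\kappa$. Shelah obtained such models for all $T$ from diamonds, and in ZFC for $T$ coding enough set theory; he expected the last restriction to be removable.

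The model has a stronger property. If a definable family of subsets of $P$ has the strong independence property, then a map into $P$ is definable as soon as the preimage of each point and of each member of the family is definable. This also covers complete embeddings into atomic Boolean rings and isomorphisms of structures with the strong independence property.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

We deal with building a model of a given theory in which isomorphisms between interpreted structures are definable. Rubin and Shelah \cite{RuSh:84} and Shelah \cite{Sh:107} build such models under set theoretic hypotheses; the method of \cite{Sh:107} applies to an arbitrary theory and treats atomic Boolean algebras, ordered fields and trees. For structures with the strong independence property, \cite{Sh:509} obtains ultraproducts of this kind by forcing.

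In ZFC, ordered fields were treated by Mekler and Shelah \cite{MkSh:375}, atomless Boolean rings in \cite{Sh:384}, and atomic Boolean rings in \cite[5.2]{Sh:482}. These constructions work inside a non-standard model of set theory, which suffices for proving compactness of logics. It does not give the result for a given $T$: a map definable in a set theoretic expansion need not be definable in the language of $T$. For instance, the expansion has internal permutations of a non-standard finite number of atoms. The introduction of \cite{Sh:482} suggests that its results hold for every complete $T$ and postpones the matter. We prove this for the atomic Boolean rings of \cite[5.2]{Sh:482}, as a case of a more general theorem. Throughout, ``definable'' allows parameters and imaginary sorts.

\begin{definition}\label{z1}
1) A definable triple $\br=(P,Q,R)$ with $R\subseteq P\times Q$ is an \emph{independent relation} if it has the strong independence property: for any disjoint finite $u_0,u_1\subseteq P$, some $x\in Q$ satisfies $aRx$ for all $a\in u_1$ and for no $a\in u_0$. We write $a\in x$ for $aRx$.

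\noindent 2) Let such an $\br$ and a set $D$ be definable in $N$. A map $G:D(N)\to P(N)$ is \emph{measurable in $N$} if each of the sets
\[
G^{-1}[x]=\{c:G(c)\in x\}\quad(x\in Q(N)),\qquad G^{-1}(a)\quad(a\in P(N))
\]
is definable in $N$. No uniformity in $x$ or $a$ is assumed.
\end{definition}

\begin{theorem}\label{main}
Let $\kappa\ge\aleph_0$ and let $T$ be a complete first order theory with infinite models, $|T|\le2^\kappa$. Then $T$ has a model $M$ such that:
\begin{enumerate}
\item[(a)] $M$ has cardinality $(2^\kappa)^{++}$;
\item[(b)] every type over $M$ with at most $\kappa$ formulas is realized, and every such non-algebraic $1$-type is realized by $(2^\kappa)^{++}$ elements;
\item[(c)] every map measurable in $M$ is definable in $M$.
\end{enumerate}
\end{theorem}

In \S6 we deduce that in $M$ every complete embedding of a Boolean ring into an atomic one is definable. We also recover the other clauses of \cite[5.2]{Sh:482} when $T$ codes set theory. The cardinal in (a) is the one given in \cite[5.2$(**)$]{Sh:482} for regular $2^\kappa$; for singular $2^\kappa$ we save one successor. We do not treat the other cardinals allowed by \cite[5.2$(*)$]{Sh:482}, and we do not settle the problem for rings which are not atomic; see \ref{f4}.

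Much of the frame comes from \cite{Sh:482}: a chain of $\lambda^+$ models each filtered in $\lambda$ steps, promises on indiscernibility and algebraic closure which hold modulo clubs, and the coding of a map by few of its values. The pseudo-finite counting measures used there are not available to us.

Coding shows that on each model of the chain, a measurable map is pointwise algebraic over some set of cardinality $<\lambda$ (\S4). The difficulty is that this set may appear much later, so we must act before we know the map. Our main addition is a way to do this. In \S2 we attach to each small model a ``block''. Its first part cuts the possible maps down to a short list, and its later parts refute all members of the list in turn. In \S3 the blocks are placed by club guessing, each \emph{in front of} the earlier ones. The extension properties needed are in \S1, and \S5 finishes the proof.

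\begin{notation}\label{z3}
1) Let $\mu=2^\kappa$ and $\lambda=\mu^+$, so $\mu^\kappa=\mu$ and $\lambda^\kappa=\lambda$. \emph{Small} means of cardinality $\le\mu$. Let $W=\{\delta<\lambda^+:\cf(\delta)=\lambda\}$.

\noindent 2) We replace $T$ by $T^{\rm eq}$ and work in a monster model $\gC$. Models are elementary submodels of $\gC$. For definable $D$ let $D(A)=D\cap A$. A set definable in a model, such as $G^{-1}[x]$ in \ref{z1}, is identified with the corresponding definable subset of $\gC$. We write $A+\bar b$ for $A\cup\Rang(\bar b)$.

\noindent 3) A \emph{filtration} of a set is an increasing continuous $\lambda$-sequence of small sets with this union. Two filtrations of the same set agree on a club.

\noindent 4) Given tuples $\bar b^k$ and an ultrafilter $U$ on their indices, $\Av(U,A)$ is the set of formulas over $A$ satisfied by $\bar b^k$ for $U$-most $k$.
\end{notation}

We use the following known results. For (1)--(3) see, e.g., \cite{TZ}.

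\begin{fact}\label{z4}
1) If $A=\acl(A)\subseteq B\cap C$, then some automorphism $\pi$ of $\gC$ over $A$ satisfies $\pi[B]\cap C=A$.

\noindent 2) Given $A$ and a long enough sequence, there is an $\omega$-sequence indiscernible over $A$, each of whose finite initial segments has the same type over $A$ as some increasing tuple from the given sequence.

\noindent 3) A type over a model $N$ has a global extension $p$ finitely satisfiable in $N$, called a coheir. If each $c_n$ realizes $p\rest(N+\langle c_m:m<n\rangle)$, then $\langle c_n:n<\omega\rangle$ is indiscernible over $N$.

\noindent 4) (\cite{BE}) A loopless directed graph with out-degrees $\le n$ has a proper colouring with $2n+1$ colours.

\noindent 5) (\cite{GiSh:577}) As $\lambda>\aleph_1$ is regular, there are stationary sets $S_\delta\subseteq\lambda$ $(\delta\in W)$ with pairwise non-stationary intersections.

\noindent 6) (\cite[3.3]{Sh:572}, see also \cite{SS}) There are increasing continuous sequences $\langle\gamma^\delta_i:i<\lambda\rangle$ with limit $\delta$, for $\delta\in W$, with the following property. For every club $E\subseteq\lambda^+$, for stationarily many $\delta\in W$, the set $\{i:\gamma^\delta_{i+1}\in E\}$ is stationary.
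\end{fact}

We fix sets and sequences as in (5) and (6).

\section{A bigness notion: free types}

One bigness notion suffices for us. It is a variant, for tuples, of $\Gamma^{\rm ind}$ from \cite[\S3]{Sh:482}. Claims \ref{a4} and \ref{a5} correspond to niceness and to orthogonality to indiscernibility in \cite[\S1,\S2]{Sh:482}.

\begin{context}\label{a1}
Fix an independent relation $(P,Q,R)$ and a small tuple of variables $\bar z$. Among them are distinguished variables $z_j$ $(j\in J)$ ranging over $Q$. A \emph{base} is an algebraically closed set containing the parameters of the relation. We allow $J=\emptyset$; then no relation is needed and every complete type is free.
\end{context}

\begin{definition}\label{a2}
1) A \emph{pattern on} $X\subseteq P$ is a partial function $h$ from $X\times J$ to $\{0,1\}$. We identify it with the type which says $a\in z_j$ when $h(a,j)=1$ and $a\notin z_j$ when $h(a,j)=0$.

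\noindent 2) A complete type $p(\bar z)$ over a base $A$ is \emph{free} if it is consistent with every finite pattern on $P\setminus A$. Its realizations are called \emph{free over $A$}.
\end{definition}

\begin{claim}\label{a3}
1) A partial type over a base $A$ which is consistent with every finite pattern on $P\setminus A$ extends to a free type over $A$.

\noindent 2) The restriction of a free type to a smaller base is free.

\noindent 3) The free types over $A$ form a closed set. A directed union of free types is free.
\end{claim}

\begin{PROOF}{\ref{a3}}
1) Call a formula over $A$ thin if it is inconsistent with some finite pattern on $P\setminus A$. Let $\varphi_0,\dots,\varphi_{n-1}$ be thin, as witnessed by $h_0,\dots,h_{n-1}$. By \ref{z4}(1) we can conjugate the $h_\ell$ over $A$ so that they involve pairwise disjoint subsets of $P\setminus A$. Their union is then a pattern, consistent with the given type, and it implies every $\neg\varphi_\ell$. So the type has a completion containing no thin formula.

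2) Conjugate the given pattern over the smaller base so that it avoids the larger one.

3) A failure of freeness is witnessed by one formula.
\end{PROOF}

\begin{claim}\label{a4}
Let $A\subseteq A'$ be bases, $p$ a free type over $A$, and $h$ a pattern on $P(A')\setminus A$. Let $\cC$ be a family of bases between $A$ and $A'$ which is linearly ordered by inclusion. Then $p\cup h$ has a realization $\bar z$, free over $A'$, such that
\[
\acl(C+\bar z)\cap A'=C\qquad\text{for every }C\in\cC.
\]
\end{claim}

\begin{PROOF}{\ref{a4}}
First let $\cC=\{A\}$. Take $(|A|+\mu)^+$ conjugates $(A'_k,h_k)$ of $(A',h)$ over $A$, with the sets $A'_k\setminus A$ pairwise disjoint. By \ref{a3}(1), $p\cup\bigcup_kh_k$ has a realization $\bar z$ which is free over $\acl(\bigcup_kA'_k)$. For some $k$, the set $A'_k\setminus A$ misses $\acl(A+\bar z)$. Use \ref{a3}(2) and move $A'_k$ back to $A'$.

If $\cC$ is finite, apply the first case successively along $\cC\cup\{A,A'\}$.

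For general $\cC$, each demand defines a closed set of types over $A'$. For freeness this is \ref{a3}(3). The demand for $C$ says that $\neg\varphi(b,\bar z)$ holds whenever $b\in A'\setminus C$ and $\varphi(y,\bar z)$ is a formula over $C$ with a uniformly bounded finite number of solutions in $y$. So compactness applies.
\end{PROOF}

\begin{claim}\label{a5}
Let $p$ be free over $A$, let $I$ be an $\omega$-sequence indiscernible over $A$, and let $A'=\acl(A+I)$. Let $h$ be a total pattern on $P(A')\setminus A$ such that $h(a,j)$ depends only on $j$ and $\tp(a,A)$. Then $p\cup h$ has a realization $\bar z$, free over $A'$, such that $\acl(A+\bar z)\cap A'=A$ and $I$ is indiscernible over $A+\bar z$.
\end{claim}

\begin{PROOF}{\ref{a5}}
Extend $I$ to a long sequence $I^*$ indiscernible over $A$. Each member of $\acl(A+I^*)$ is conjugate over $A$ to a member of $A'$, so the rule defining $h$ gives a pattern on $P(\acl(A+I^*))\setminus A$. Apply \ref{a4} to this pattern with $\cC=\{A\}$, getting $\bar z$.

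Now extract from $I^*$ a sequence $I'$ indiscernible over $A+\bar z$, as in \ref{z4}(2). Freeness, the rule for the pattern and the condition on $\acl(A+\bar z)$ hold over the algebraic closure of $A$ together with any finite part of $I'$. Hence they hold over $\acl(A+I')$. Finally move $I'$ to $I$ over $A$.
\end{PROOF}

\begin{observation}\label{a6}
Suppose $N\subseteq C\subseteq A'$ and $\tp(\bar b,A')$ is finitely satisfiable in $N$. Then $\acl(C+\bar b)\cap A'\subseteq\acl(C)$. Moreover, a sequence from $A'$ which is indiscernible over $C$ is indiscernible over $C+\bar b$.
\end{observation}

\begin{PROOF}{\ref{a6}}
In a formula witnessing a failure, replace $\bar b$ by a tuple from $N$.
\end{PROOF}

\section{Blocks over a small model}

We show that one tuple, chosen from $N$ alone, witnesses the complexity of every sufficiently complicated map on $N$. There may be $2^\mu$ such maps, so we cannot simply treat them one by one.

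\begin{definition}\label{b1}
1) A formula $\vartheta(y,\bar v)$ is \emph{bounded} if, for some $n$, it has at most $n$ solutions $y$ for every value of $\bar v$.

\noindent 2) A \emph{scheme} $\Theta(\bar v)$ over $N$, for subsets of $D$, consists of a bounded formula $\vartheta(y,\bar v)$ and a formula $\psi(w,y)$ implying $w\in D$, both over $N$. Its bound is called $n_\Theta$, and
\[
\Theta(\bar b)=\{\psi(\gC,d):\gC\models\vartheta(d,\bar b)\}.
\]
So each subset of $D$ definable over $\acl(N+\bar b)$ belongs to $\Theta(\bar b)$ for some scheme $\Theta$ over $N$.

\noindent 3) A map $G:D(N)\to P(N)$ is \emph{wild in $N$} if for any finitely many schemes $\Theta(v)$ over $N$, there is $x\in Q(N)$ such that for each $Y$ in any of the $\Theta(x)$,
\[
\big|\{G(c):c\in D(N)\text{ and }\neg(c\in Y\leftrightarrow G(c)\in x)\}\big|\ge\mu .
\]
In particular, the range of a wild map has cardinality $\ge\mu$.
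\end{definition}

\begin{lemma}\label{b2}
To each small model $N$ we can attach
\begin{itemize}
\item a small set $V$ of variables, and a small chain $\cV_N$ of subsets of $V$ with largest member $V$,
\item a small family of tuples $\bar b^k=\langle b^k_v:v\in V\rangle$ from $N$, with an ultrafilter $U_N$ on the indices $k$,
\item a small family $\cX_N$ of subsets of $N$,
\end{itemize}
such that the following conditions never hold together:
\begin{enumerate}
\item[(a)] $N\prec N'\prec M$; $\br$ and $D$ are definable over $N$; $F:D(M)\to P(M)$ is measurable in $M$ and maps $D(N)$ into $N$; and $F\rest N$ is wild in $N$;
\item[(b)] for each $X\in\cX_N$ included in $P(N)$, there is $x'\in Q(N')$ such that $X=\{a\in P(N):a\in x'\}$ and $F^{-1}[x']$ is definable over $N'$;
\item[(c)] $\bar b=\langle b_v:v\in V\rangle$ is a tuple from $M$ realizing $\Av(U_N,N')$;
\item[(d)] whenever $v\in V'\in\cV_N$ and $C=\acl(N+\bar b\rest V')$: if $b_v\in Q$ then $F^{-1}[b_v]$ is definable over $C$, and if $b_v\in D$ then $F(b_v)\in C$.
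\end{enumerate}
\end{lemma}

\begin{PROOF}{\ref{b2}}
\underline{Stage A}: The list.

For each independent relation $\br$ over $N$, choose $e^\br_j\in Q$ $(j<\kappa)$ which separate the members of $P(N)$. This is possible as $|N|\le2^\kappa$. Let $\bar e$ be the tuple of all the $e^\br_j$, and let $p=\tp(\bar e,N)$, a type in a set $V_0$ of variables.

A \emph{candidate} is a triple $(\br,D,G)$ such that $\br,D$ are over $N$, the map $G:D(N)\to P(N)$ is wild in $N$, and each set $\{c\in D(N):G(c)\in e^\br_j\}$ is the trace on $N$ of a set definable over $\acl(N+\bar e)$. This notion depends only on $p$. There are at most $\mu$ such traces, and $G$ is determined by a $\kappa$-sequence of them. So we can list the candidates as $\langle(\br_\zeta,D_\zeta,G_\zeta):\zeta<\zeta_*\rangle$ with $\zeta_*\le\mu$.

\smallskip\noindent
\underline{Stage B}: The tuples.

Take new variables $x_\zeta$ for $\zeta<\zeta_*$, and let $V_\zeta=V_0\cup\{x_\xi:\xi<\zeta\}$. A \emph{requirement} is a pair $(\zeta,\Theta)$, where $\zeta<\zeta_*$ and $\Theta$ is a scheme over $N$ for subsets of $D_\zeta$, in variables from $V_{\zeta+1}$. For each requirement take new variables $c_{\zeta,\Theta,\ell}$ for $\ell<n_\Theta$. Let $V$ be the set of all these variables, including those of $V_0$, and let $\cV_N=\{V_\zeta:\zeta\le\zeta_*\}\cup\{V\}$.

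The indices $k$ are the finite sets whose members are requirements or formulas of $p$. Let $U_N$ be an ultrafilter containing $\{k:k\supseteq k_0\}$ for every index $k_0$. We write $v^k$ for $b^k_v$, and choose these values in three steps.
\begin{enumerate}
\item[(i)] Give the variables of $V_0$ values in $N$ satisfying $k\cap p$.
\item[(ii)] Choose $x^k_\zeta$ by induction on $\zeta$. In each $\Theta$ with $(\zeta,\Theta)\in k$, substitute the values already given to $V_\zeta$. This yields finitely many schemes over $N$ in the variable $x_\zeta$. Let $x^k_\zeta$ witness the wildness of $G_\zeta$ for them.
\item[(iii)] For each variable $c=c_{\zeta,\Theta,\ell}$, choose $c^k\in D_\zeta(N)$ so that the map $k\mapsto G_\zeta(c^k)$ is one-to-one. If $(\zeta,\Theta)\in k$ and $\Theta(\bar b^k)$ has an $\ell$-th member $Y$, in a fixed enumeration, demand also
\[
\neg(c^k\in Y\leftrightarrow G_\zeta(c^k)\in x^k_\zeta).
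\]
\end{enumerate}
Step (iii) is done along a well ordering of the indices of type $\le\mu$. At each point $\mu$ values are available and fewer than $\mu$ have been used.

\smallskip\noindent
\underline{Stage C}: The family $\cX_N$.

Let $c=c_{\zeta,\Theta,\ell}$, let $P$ be the first component of $\br_\zeta$, and let $\varphi(y,\bar v)$ be a bounded formula over $N$ implying $y\in P$. For each $k$, draw an edge from $G_\zeta(c^k)$ to every solution of $\varphi(y,\bar b^k)$ different from it. These solutions lie in $N$. By (iii) the resulting graph on $P(N)$ has bounded out-degree, so it has a finite proper colouring. Hence some colour class $X=X_{c,\varphi}$ satisfies
\begin{enumerate}
\item[$(*)$] for $U_N$-most $k$, we have $G_\zeta(c^k)\in X$ and no other member of $X$ satisfies $\varphi(y,\bar b^k)$.
\end{enumerate}
Let $\cX_N$ consist of the sets $X_{c,\varphi}$.

\smallskip\noindent
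\underline{Stage D}: Assume (a)--(d) toward a contradiction.

The tuple $\bar b\rest V_0$ realizes $p$. So by (d) for $V_0$, the triple $(\br,D,F\rest N)$ is a candidate, say the $\zeta$-th. Let $x$ be the value of $x_\zeta$ in $\bar b$. By (d) for $V_{\zeta+1}$, there is a requirement $(\zeta,\Theta)$ with $F^{-1}[x]\in\Theta(\bar b)$.

Fix $\ell<n_\Theta$, and let $c_\ell$ and $c^k_\ell$ be the values of $c_{\zeta,\Theta,\ell}$ in $\bar b$ and $\bar b^k$. By (d) for $V$, the element $F(c_\ell)$ satisfies $\varphi_\ell(y,\bar b)$ for some $\varphi_\ell$ as in Stage C. Let $x'_\ell$ be given by (b) for the corresponding set $X$. We claim:
\begin{enumerate}
\item[$(**)$] the formula $\varphi_\ell(y,\bar v)\wedge y\in x'_\ell$ has the unique solution $F(c_\ell)$ for $\bar v=\bar b$, and the unique solution $F(c^k_\ell)$ for $\bar v=\bar b^k$, for most $k$.
\end{enumerate}
[Why? By $(*)$, most $c^k_\ell$ lie in $F^{-1}[x'_\ell]$. This set is definable over $N'$, so by (c) it contains $c_\ell$. Thus $F(c_\ell)$ is a solution for $\bar b$. By (c) there is then a solution for most $\bar b^k$, and by $(*)$ it can only be $F(c^k_\ell)$. By (c) once more, the solution for $\bar b$ is unique.]

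Consider the statement
\[
\text{for every }Y\in\Theta(\bar b)\text{ there is }\ell<n_\Theta\text{ with }\neg(c_\ell\in Y\leftrightarrow F(c_\ell)\in x).
\]
By $(**)$, one formula over $N'$ expresses both this statement about $\bar b$ and the corresponding statement about most $\bar b^k$. The latter holds by (iii), so the former holds too. But it fails for $Y=F^{-1}[x]$.
\end{PROOF}

\section{The construction for $T$}

We make two kinds of promises. A test is a promise that a sequence will stay indiscernible. A block comes with the promise that later elements will not enlarge the algebraic closure of its initial parts inside the present model.

\begin{definition}\label{c1}
1) A \emph{test} is a triple $(u,v,I)$, where $u,v$ are sets with at most one element and $I=\langle c_n:n<\omega\rangle$. It is \emph{valid over} $B$ if $I$ is indiscernible over $B\cup u$ and $v\cap\acl((B\cup u)+I)=\emptyset$.

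\noindent 2) Let $G:D(N)\to P(N)$ be measurable in $N$. The test is \emph{against $G$} if $I$ is a sequence from $D$ and one of the following holds:
\begin{enumerate}
\item[$(\alpha)$] $u=\{x\}\subseteq Q(N)$, $v=\emptyset$, and exactly one of $c_0,c_1$ lies in $G^{-1}[x]$;
\item[$(\beta)$] $u=\emptyset$, $v=\{a\}\subseteq P(N)$, $c_0\in G^{-1}(a)$ and $c_1\notin G^{-1}(a)$.
\end{enumerate}
\end{definition}

\begin{context}\label{c2}
Fix a large regular $\chi$ with $\gC\in\cH(\chi)$ and a well ordering $<^*$ of $\cH(\chi)$. In \ref{b2} we use the $<^*$-first choice. For $\alpha<\lambda^+$ fix a filtration $\langle w_{\alpha,i}:i<\lambda\rangle$ of $W\cap(\alpha+1)$. By induction on $\alpha<\lambda^+$ we choose the following.
\begin{enumerate}
\item[(A)] An algebraically closed set $M_\alpha$ of cardinality $\le\lambda$, with a filtration $\langle M_{\alpha,i}:i<\lambda\rangle$ by algebraically closed sets. We start with $\acl(\emptyset)$, take unions at limits, and let $M_{\alpha+1}=\acl(M_\alpha+\bar z_\alpha)$ for a small tuple $\bar z_\alpha$.
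\item[(B)] A model $\gA_\alpha\prec(\cH(\chi),\in,<^*)$ of cardinality $\lambda$, closed under $\kappa$-sequences. It includes $\lambda+1$ and the earlier $\gA_\beta$. It contains $\gC$, $\langle M_{\beta,i}:\beta\le\alpha,i<\lambda\rangle$ and $\langle\bar z_\beta:\beta<\alpha\rangle$.
\item[(C)] If $\alpha\in W$: for each $i<\lambda$, a small chain $\cK^\alpha_i$ of small subsets of $M_\alpha$, with largest member $K^\alpha_i$; and for some $i\in S_\alpha$, a test $t^\alpha_i$ from $M_\alpha$.
\end{enumerate}
For $\delta\in w_{\alpha,i}$ and $K\in\cK^\delta_i$ let
\begin{align*}
B_{\alpha,i}(\delta,K)&=\acl\Big(M_{\alpha,i}\cup\bigcup\{K^{\delta'}_i:\delta<\delta'\in w_{\alpha,i}\}\cup K\Big),\\
B_{\alpha,i}&=\acl\Big(M_{\alpha,i}\cup\bigcup\{K^{\delta'}_i:\delta'\in w_{\alpha,i}\}\Big).
\end{align*}
For fixed $\alpha,i$ these sets form a chain, which need not be well ordered. We maintain:
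\begin{enumerate}
\item[$\otimes_\alpha$] for each $\delta\in W\cap(\alpha+1)$, for a club of $i<\lambda$:
\begin{enumerate}
\item[(a)] $B_{\alpha,i}(\delta,K)\cap M_\delta=\acl(M_{\delta,i}\cup K)$ for every $K\in\cK^\delta_i$;
\item[(b)] $t^\delta_i$, if defined, is valid over $B_{\alpha,i}$.
\end{enumerate}
\end{enumerate}

The members of $\bigcup_\alpha\gA_\alpha$ are called \emph{listed}. Partition $W$ into stationary sets $W_{\beta,\varepsilon}$ for $\beta<\lambda^+$ and $\varepsilon<\lambda$. If $\beta<\alpha\in W_{\beta,\varepsilon}$, the \emph{task at $\alpha$} is the $\varepsilon$-th member of $\gA_\beta$ in a fixed enumeration. We act on four kinds of tasks, distinguished by a tag:
\begin{enumerate}
\item[(T1)] a small type over $M_\alpha$, in a small set of variables;
\item[(T2)] an independent relation definable over $M_\alpha$;
\item[(T3)] a small model $N\subseteq M_\alpha$;
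\item[(T4)] a tuple $(N,\br,D,G)$, where $G$ is measurable in the model $N\subseteq M_\alpha$.
\end{enumerate}
\end{context}

\begin{construction}\label{c3}
We carry out the induction and check $\otimes_\alpha$.

\smallskip\noindent
\underline{Stage A}: Limit ordinals.

Let $\alpha$ be a limit and $\delta\in W\cap\alpha$. For the moment ignore $K^\alpha_i$ in the definition of the $B$'s. Take an increasing sequence $\langle\beta_k:k<\cf(\alpha)\rangle$ above $\delta$ with limit $\alpha$. For a club of $i$, the sets $M_{\alpha,i}$ and $w_{\alpha,i}\cap\alpha$ are the increasing unions of the $M_{\beta_k,i}$ and the $w_{\beta_k,i}$ over $k<\min\{i,\cf(\alpha)\}$, and (a),(b) hold at $(\beta_k,\delta,i)$ for all these $k$. A failure of (a) or (b) involves only finitely many elements. So they hold at $(\alpha,\delta,i)$.

\smallskip\noindent
\underline{Stage B}: New blocks and tests, for $\alpha\in W$.

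If $N=M_{\alpha,i}$ was the task, of kind (T3), at some $\xi\in[\gamma^\alpha_{i+1},\alpha)$, take the first such $\xi$ and let
\[
\cK^\alpha_i=\{\Rang(\bar z_\xi\rest V'):V'\in\cV_N\}.
\]
Otherwise let $\cK^\alpha_i=\{\emptyset\}$.

By Stage C below, $\tp(\bar z_\xi,M_\xi)$ is finitely satisfiable in $M_{\alpha,i}$. For a club of $i$ we have $w_{\alpha,i}\cap\alpha\subseteq\gamma^\alpha_i$, so all the sets considered in Stage A are included in $M_\xi$. Hence by \ref{a6}, adding $K^\alpha_i$ preserves (a),(b) for $\delta<\alpha$. For $\delta=\alpha$, clause (a) is trivial.

Tests are chosen only if the task at $\alpha$ is some $(N,\br,D,G)$ of kind (T4). In this case, for each $i\in S_\alpha$, let $t^\alpha_i$ be a test from $M_\alpha$ against $G$ which is valid over $B_{\alpha,i}$, if there is one. So $\otimes_\alpha$ holds.

\smallskip\noindent
\underline{Stage C}: The successor step for a task $N$ of kind (T3).

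Let $\bar z_\alpha$ realize $\Av(U_N,M_\alpha)$. For a club of $i$ we have $N\subseteq M_{\alpha,i}$ and
\begin{enumerate}
\item[$(*)_1$] $M_{\alpha+1,i}=\acl(M_{\alpha,i}+\bar z_\alpha)$ and $w_{\alpha+1,i}=w_{\alpha,i}$.
\end{enumerate}
So $\otimes_{\alpha+1}$ follows from \ref{a6}.

\smallskip\noindent
\underline{Stage D}: The successor step for a task of kind (T1) or (T2).

By diagonal intersection, find a club $E_\alpha\subseteq\lambda$ such that for $i\in E_\alpha$:
\begin{enumerate}
\item[$(*)_2$] $M_{\alpha,i}$ contains the parameters of the task, and (a),(b) of $\otimes_\alpha$ hold at $i$ for all $\delta\in w_{\alpha,i}$;
\item[$(*)_3$] at most one $\delta\in w_{\alpha,i}$ has $i\in S_\delta$;
\item[$(*)_4$] if $i<i'\in E_\alpha$ and $\delta\in w_{\alpha,i}$, then $K^\delta_i$ and all the elements of $t^\delta_i$ lie in $M_{\alpha,i'}$.
\end{enumerate}
If $t^\delta_i$ is defined for some $\delta\in w_{\alpha,i}$, call it the test at level $i$ and denote it by $(u_i,v_i,I_i)$. Otherwise let $u_i,I_i$ be empty. Put
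\[
A_i=\acl(B_{\alpha,i}\cup u_i),\qquad A^+_i=\acl(A_i+I_i).
\]

For (T1), use \S1 with $J=\emptyset$. For (T2), let $J=\mu$ and define a pattern $h$ by giving each $a\in P(M_\alpha)$ a code $h(a,\cdot)\in{}^\mu2$ with $h(a,0)=1$. Two distinct elements get the same code exactly when, for some $i\in E_\alpha$, they both lie in $A^+_i\setminus A_i$ and have the same type over $A_i$. There are enough codes, as $\lambda\le2^\mu$.

We build an increasing continuous sequence of free types $p_i$ over $M_{\alpha,i}$, for $i\in E_\alpha$, which agree with $h$. For (T2), the first one exists by \ref{a3}(1). For (T1), it is a completion of the given type, non-algebraic if possible. Given $p_i$, let $i'$ be the next member of $E_\alpha$, and extend $p_i$ in three steps:
\begin{itemize}
\item to $A_i$ by \ref{a4}, with the chain consisting of $M_{\alpha,i}$ and all the $B_{\alpha,i}(\delta,K)$;
\item to $A^+_i$ by \ref{a5}, if there is a test at level $i$;
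\item to $M_{\alpha,i'}$ by \ref{a4}, with the chain $\{A^+_i\}$.
\end{itemize}
Let $\bar z_\alpha$ realize $\bigcup_ip_i$. By induction along $E_\alpha$, each $C$ in the chains used satisfies $\acl(C+\bar z_\alpha)\cap M_\alpha=C$. Also $I_i$ is indiscernible over $A_i+\bar z_\alpha$. As $(*)_1$ holds on a club, we get $\otimes_{\alpha+1}$.

For (T2), writing $\bar z_\alpha=\langle z_j:j<\mu\rangle$, we record:
\begin{enumerate}
\item[$\boxplus_\alpha$] if $a\ne a'$ are in $P(M_\alpha)$ and no $z_j$ separates them, then for some $i\in E_\alpha$ they both lie in $A^+_i\setminus A_i$ and have the same type over $A_i$.
\end{enumerate}

In all remaining successor steps, $\bar z_\alpha$ is empty.
\end{construction}

Let $M=\bigcup_{\alpha<\lambda^+}M_\alpha$. An object definable in $(\cH(\chi),\in,<^*)$ from listed ones is listed. So are the $\kappa$-sequences of listed objects and the members of a listed set of cardinality $\le\lambda$. In particular, all members of $M$ and all sets definable over $M$ are listed.

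Call a limit ordinal $\delta$ \emph{full} if each member of $\bigcup_{\beta<\delta}\gA_\beta$ is the task at unboundedly many stages below $\delta$. The full ordinals contain a club.

\begin{claim}\label{c4}
1) Every listed small type over $M$ is realized in $M$. If $\delta$ is full and $\beta<\delta$, then every small type over $M_\beta$ which belongs to $\gA_\beta$ is realized in $M_\delta$.

\noindent 2) $M$ is a model satisfying \ref{main}(a),(b).

\noindent 3) If $\delta\in W$, then for a club of $i$ we have $M_{\delta,i}\subseteq M_{\gamma^\delta_i}$ and $M_{\delta,i}\in\gA_{\gamma^\delta_i}$.
\end{claim}

\begin{PROOF}{\ref{c4}}
1) This follows from the treatment of (T1).

2) Types with at most $\kappa$ formulas are listed, hence realized. In particular $M\prec\gC$. A non-algebraic one gets a new realization each time it is treated, since $\acl(M_{\alpha,i}+\bar z_\alpha)\cap M_\alpha=M_{\alpha,i}$ for $i=\min(E_\alpha)$.

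3) Write $\gamma_i$ for $\gamma^\delta_i$. For a club of limit $i$ we have $M_{\delta,i}\subseteq M_{\gamma_i}$, and $M_{\delta,i}\cap M_{\gamma_j}=M_{\gamma_j,i}$ for all $j<i$. If $\cf(i)=\aleph_0$, then $M_{\delta,i}$ is the union of countably many of the $M_{\gamma_j,i}$, so it belongs to $\gA_{\gamma_i}$. If $\cf(i)>\aleph_0$, then
\[
M_{\delta,i}=\{b:b\in M_{\gamma,i}\text{ for a club of }\gamma<\gamma_i\},
\]
which is definable in $\gA_{\gamma_i}$. (This is the device of Shelah's construction of partial squares at successors of regular cardinals.)
\end{PROOF}

\section{Listing a measurable map}

\begin{context}\label{d1}
In this section and the next, $F:D(M)\to P(M)$ is measurable in $M$ with respect to $\br=(P,Q,R)$. A model $N\prec M$ is \emph{closed} if it contains the parameters of $\br$ and $D$, $F$ maps $D(N)$ into $N$, and $F^{-1}[x]$, $F^{-1}(a)$ are definable over $N$ for all $x\in Q(N)$, $a\in P(N)$.

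For a club of $\alpha$ the set $M_\alpha$ is a closed model, and for such $\alpha$ so is $M_{\alpha,i}$ for a club of $i$. Hence every small subset of $M$ is included in a small, closed, listed model.
\end{context}

We first show that the restrictions of $F$ are listed. The plan of \ref{d2}--\ref{d5} is that of Stage E in the proof of \cite[5.2]{Sh:482}.

\begin{claim}\label{d2}
If $N$ is small, closed and listed, then $F\rest N$ is listed. So are the maps $x\mapsto F^{-1}[x]$ on $Q(N)$ and $a\mapsto F^{-1}(a)$ on $P(N)$.
\end{claim}

\begin{PROOF}{\ref{d2}}
By \ref{c4}(1) there are $e_j\in Q(M)$ $(j<\kappa)$ separating the members of $P(N)$. The sequence $\langle(e_j,F^{-1}[e_j]):j<\kappa\rangle$ is listed. For $c\in D(N)$, the value $F(c)$ is the unique $a\in P(N)$ with $a\in e_j\Leftrightarrow c\in F^{-1}[e_j]$ for all $j$. The second sentence follows, because a set definable over $N$ is determined by its trace on $N$.
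\end{PROOF}

Call a map $G$ on $D(N)$ \emph{rich in $N$} if for every $Z\subseteq D$ definable over $N$, the set $G[Z(N)]$ is either finite or not small.

\begin{claim}\label{d3}
$F$ is rich in $M$.
\end{claim}

\begin{PROOF}{\ref{d3}}
Suppose $F[Z(M)]$ is infinite and included in a small, closed, listed $N$. Then $\{w\in Z\}\cup\{w\notin F^{-1}(a):a\in P(N)\}$ is a type omitted by $M$. But it is listed by \ref{d2}, contradicting \ref{c4}(1).
\end{PROOF}

\begin{claim}\label{d4}
Let $N$ be an $\aleph_1$-compact model, and let $G,G':D'(N)\to P(N)$ be measurable in $N$. Suppose $\{G(c):G(c)\ne G'(c)\}$ is infinite. Then for some $x\in Q(N)$, the definable set $G^{-1}[x]\setminus G'^{-1}[x]$ has infinite image under $G$.
\end{claim}

\begin{PROOF}{\ref{d4}}
Choose $c_n$ $(n<\omega)$ with $G(c_n)\ne G'(c_n)$ and the $G(c_n)$ pairwise distinct. By \ref{z4}(4), after passing to a subsequence, no $G(c_n)$ equals any $G'(c_m)$. Take $x$ containing every $G(c_n)$ and no $G'(c_n)$.
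\end{PROOF}

\begin{claim}\label{d5}
$F\rest M_\alpha$ is listed for every $\alpha<\lambda^+$.
\end{claim}

\begin{PROOF}{\ref{d5}}
Increasing $\alpha$ and using \ref{d3}, we may assume that $\alpha\in W$ is full, $M_\alpha$ is closed, and $F\rest M_\alpha$ is rich in $M_\alpha$. By \ref{c4}(1), $M_\alpha$ is $\aleph_1$-compact.

Take $\beta>\alpha$ whose task is $\br$, and let $\bar z_\beta=\langle z_j:j<\mu\rangle$. By \ref{d2}, the sequence $\langle F^{-1}[z_j]:j<\mu\rangle$ is listed. Let $\cG$ be the set of maps $G:D(M_\alpha)\to P(M_\alpha)$, measurable and rich in $M_\alpha$, such that
\[
G(c)\in z_j\Leftrightarrow c\in F^{-1}[z_j]\qquad\text{for all }c\in D(M_\alpha),\ j<\mu .
\]
Then $\cG$ is listed and contains $F\rest M_\alpha$. So it suffices to show $|\cG|\le\lambda$.

Let $G\in\cG$, and suppose $\{G(c):G(c)\ne F(c)\}$ is infinite. Let $x\in Q(M_\alpha)$ be given by \ref{d4}, and take $i_0\in E_\beta$ with $x\in M_{\beta,i_0}$. As $G$ is rich, there is $c$ with $G(c)\in x$, $F(c)\notin x$ and $G(c)\notin M_{\beta,i_0}$. No $z_j$ separates $G(c)$ from $F(c)$, so $\boxplus_\beta$ gives a level $i$. By $(*)_4$ of \ref{c3} we have $i\ge i_0$. Hence $G(c)$ and $F(c)$ have the same type over $x$, a contradiction.

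Thus each $G\in\cG$ agrees with $F$ outside finitely many fibres of $G$. These fibres are definable in $M_\alpha$, so there are at most $\lambda$ possibilities for $G$.
\end{PROOF}

\begin{lemma}\label{d6}
For every $\alpha<\lambda^+$ there is a small $A\subseteq M$ such that:
\begin{enumerate}
\item[(a)] $F^{-1}[x]$ is definable over $\acl(A+x)$ for all $x\in Q(M_\alpha)$;
\item[(b)] $F(c)\in\acl(A+c)$ for all $c\in D(M_\alpha)$.
\end{enumerate}
\end{lemma}

\begin{PROOF}{\ref{d6}}
Suppose not. We may assume that $M_\alpha$ is closed. Let $G=F\rest M_\alpha$.

\smallskip\noindent
\underline{Stage A}: For every small closed $N$, there is a test in $\gC$ against $G$ which is valid over $N$.

Suppose first that (a) fails for $A=N$ and some $x$. By \ref{z4}(1) there is a model $N'\supseteq N+x$ over which $F^{-1}[x]$ is not definable. So there are $c\in F^{-1}[x]$ and $c'\notin F^{-1}[x]$ with the same type over $N'$. Let $c_1,c_2,\dots$ successively realize a coheir of this type, over $N'+c+c'$ and the previous ones. Let $c_0$ be whichever of $c,c'$ is separated from $c_1$ by $F^{-1}[x]$. This gives a test of kind $(\alpha)$.

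Otherwise there is $c_0\in D(M_\alpha)$ with $a=F(c_0)\notin\acl(N+c_0)$. Let $c_1,c_2,\dots$ successively realize a coheir of $\tp(c_0,N)$, over $M$ and the previous ones. Their joint type over $M$ is finitely satisfiable in $N$. So by \ref{a6}, $a\notin\acl(N+\langle c_n:n<\omega\rangle)$. As $N$ is closed and $a\notin N$, the set $F^{-1}(a)$ misses $N$, and hence $c_1\notin F^{-1}(a)$. This gives a test of kind $(\beta)$.

\smallskip\noindent
\underline{Stage B}: Such tests were promised.

By \ref{d5} there is a full $\delta\in W$ above $\alpha$ whose task is $(M_\alpha,\br,D,G)$, and such that $M_\beta$ is closed for unboundedly many $\beta<\delta$. In particular $M_\delta$ is closed. We claim that $t^\delta_i$ is defined for every $i\in S_\delta$.

Indeed, $B_{\delta,i}$ is included in a small closed $N=M_{\beta,j}$ with $\alpha<\beta<\delta$. Take a test $(u,v,I)$ as in Stage A. Let $\bar d$ be a finite tuple from $M_\alpha$ consisting of $u\cup v$ and parameters for the relevant set $F^{-1}[x]$ or $F^{-1}(a)$. The properties required of $I$ depend only on $\tp(I,N+\bar d)$. By elementarity some suitable type belongs to $\gA_\beta$, and so it is realized in $M_\delta$.

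\smallskip\noindent
\underline{Stage C}: The contradiction.

Take $\beta>\delta$ whose task is $\br$, and let $\bar z_\beta=\langle z_j:j<\mu\rangle$. The sets $A_i,A^+_i$ below are those of stage $\beta$. Take $\beta'>\beta$ such that every $F^{-1}[z_j]$ is definable over $M_{\beta'}$. Choose $i\in S_\delta\cap E_\beta$ such that:
\begin{itemize}
\item $\delta\in w_{\beta,i}$, and $M_{\beta,i}\cap M_\delta=M_{\delta,i}$ is closed;
\item every $F^{-1}[z_j]$ is definable over $M_{\beta',i}$;
\item $t^\delta_i=(u,v,\langle c_n:n<\omega\rangle)$ is valid over $B_{\beta',i}$.
\end{itemize}
This is the test at level $i$ in stage $\beta$, and it is valid over $B_{\beta,i}$ too.

Let $a_\ell=F(c_\ell)\in M_\delta$ for $\ell=0,1$. As the test is against $G$, we have $a_0\ne a_1$. As $c_0,c_1$ have the same type over $M_{\beta',i}$, no $z_j$ separates $a_0$ from $a_1$. So by $\boxplus_\beta$, for some $i'\in E_\beta$ they lie in $A^+_{i'}\setminus A_{i'}$ and have the same type over $A_{i'}$.

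If $i'<i$, then $a_0\in M_{\delta,i}$. So $F^{-1}(a_0)$ is definable over $M_{\delta,i}$ and separates $c_0$ from $c_1$, which is impossible. Hence $i'\ge i$.

If the test is of kind $(\alpha)$, then $u=\{x\}\subseteq A_{i'}$, whereas $x$ separates $a_0$ from $a_1$. If it is of kind $(\beta)$, then $v=\{a_0\}$. In this case $i'=i$ contradicts validity over $B_{\beta,i}$, and $i'>i$ gives $a_0\in M_{\beta,i'}\subseteq A_{i'}$. Each case is contradictory.
\end{PROOF}

\section{Proving the definability}

Call $F$ \emph{invariant over $A$} if, for $(c,a)\in D(M)\times P(M)$, the truth of $F(c)=a$ depends only on $\tp(\langle c,a\rangle,A)$. We show that $F$ is either definable or wild. The blocks then exclude the second case. In this section free types are in a single variable, ranging over $Q$.

\begin{claim}\label{e1}
If $F$ is invariant over a small subset of $M$, then $F$ is definable.
\end{claim}

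\begin{PROOF}{\ref{e1}}
We may assume that the set is a small, closed, listed $N$. Types defined in $\cH(\chi)$ from $N$ and finitely many members of $M$ are listed, hence realized. In particular, if finite tuples $\bar b,\bar b'$ from $M$ have the same type over $N$, then for each $d\in M$ there is $d'\in M$ such that $\bar bd$ and $\bar b'd'$ have the same type over $N$. Therefore:
\begin{enumerate}
\item[$(*)_1$] for $c\in D(M)$ and $x\in Q(M)$, the truth of $F(c)\in x$ depends only on $\tp(\langle c,x\rangle,N)$.
\end{enumerate}

Let $q(v)$ be a listed free type over $N$, realized by $x\in M$. The set $F^{-1}[x]$ is definable over $N+x$. [Why? Otherwise it separates two elements with the same type over $N+x$. This is expressed by a listed type, so there are such elements in $M$, against $(*)_1$.] Say it is defined by $\psi(w,x)$, with $\psi$ over $N$. By $(*)_1$ and the sentence before it, $\psi(w,x')$ defines $F^{-1}[x']$ for every $x'\in M$ realizing $q$. As listed types are realized, we get:
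\begin{enumerate}
\item[$(*)_2$] for every $c\in D(M)$, \ $q(v)\vdash\psi(c,v)\leftrightarrow F(c)\in v$.
\end{enumerate}

For $\vartheta\in q$, let $H_\vartheta(c,a)$ be the formula $\forall v\,[\vartheta(v)\to(\psi(c,v)\leftrightarrow a\in v)]$. Let $g_\vartheta$ be the definable partial function on $D$ sending $c$ to the unique $a\in P$ with $H_\vartheta(c,a)$, when there is exactly one.

If $H_\vartheta(c,a)$ holds and $a\ne F(c)$, then by $(*)_2$ no realization of $q$ separates $a$ from $F(c)$. As $q$ is free, both lie in $N$. Using $(*)_2$ and compactness for the second statement, we conclude:
\begin{enumerate}
\item[$(*)_3$] if $g_\vartheta(c)$ is defined and differs from $F(c)$, then $F(c)\in N$;
\item[$(*)_4$] if $F(c)\notin N$, then $c\in\Dom(g_\vartheta)$ for some $\vartheta\in q$.
\end{enumerate}
Apply \ref{d4} to $F$ and $g_\vartheta$ on $\Dom(g_\vartheta)$. By \ref{d3} and $(*)_3$, they agree outside finitely many fibres of $F$. So $F$ is definable on $\Dom(g_\vartheta)$.

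By $(*)_4$, the sets $\Dom(g_\vartheta)$ for $\vartheta\in q$ and $F^{-1}(a)$ for $a\in P(N)$ cover $D(M)$. They form a small listed family, by \ref{d2}. So by \ref{c4}(1), finitely many of them cover $D(M)$, and $F$ is definable.
\end{PROOF}

\begin{claim}\label{e2}
If $F$ is invariant over no small subset of $M$, then $F$ is wild in $M$.
\end{claim}

\begin{PROOF}{\ref{e2}}
Given finitely many schemes over $M$, let $\Theta(x)$ be the union of their values at $x$, and let $n$ bound $|\Theta(x)|$. Call a pair $(c,a)\in D(M)\times P(M)$ \emph{true} if $F(c)=a$. Say that $Y$ \emph{fits} a finite sequence $\bar s$ of pairs \emph{at} $x$ if $c\in Y\Leftrightarrow a\in x$ for each $(c,a)$ in $\bar s$. We first prove:
\begin{enumerate}
\item[$(*)$] Let $N$ be small and closed, containing the parameters of the schemes, and let $q$ be free over $N$. Then there are a finite sequence $\bar s$ of true pairs with second coordinates outside $N$, and a realization $x$ of $q$ free over $\acl(N+\bar s)$, such that no member of $\Theta(x)$ fits $\bar s$ at $x$.
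\end{enumerate}

Call $\bar s$ \emph{covered} if for every realization $x$ of $q$ which is free over $\acl(N+\bar s)$, some member of $\Theta(x)$ fits $\bar s$ at $x$. This depends only on $\tp(\bar s,N)$. Suppose $(*)$ fails. Then every finite sequence of true pairs with second coordinates outside $N$ is covered.

We choose small closed models $N=N_0\subseteq\dots\subseteq N_{n+1}$. Given $N_\ell$, by non-invariance there is a pair $(c_\ell,a'_\ell)$ which is not true but has the same type over $N_\ell$ as a true pair $(c^*_\ell,a^*_\ell)$. Let $a_\ell=F(c_\ell)$. None of $a_\ell,a'_\ell,a^*_\ell$ lies in $N_\ell$. [Why? The fibres over members of $N_\ell$ are definable over $N_\ell$. So if one of the three lay in $N_\ell$, all three would be equal.] Put $c_\ell,a_\ell,a'_\ell$ into $N_{\ell+1}$.

For $\ell\le n$ let
\[
\bar s_\ell=\langle(c_0,a_0),\dots,(c_{\ell-1},a_{\ell-1}),(c_\ell,a'_\ell)\rangle .
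\]
Replacing its last pair by $(c^*_\ell,a^*_\ell)$ does not change its type over $N$. So $\bar s_\ell$ is covered.

The elements $a_\ell,a'_\ell$ $(\ell\le n)$ are pairwise distinct and lie outside $N$. By \ref{a4} there is a realization $x$ of $q$, free over $N_{n+1}$, which contains every $a_\ell$ and no $a'_\ell$. Let $Y_\ell\in\Theta(x)$ fit $\bar s_\ell$ at $x$. Then $Y_\ell$ contains $c_0,\dots,c_{\ell-1}$ but not $c_\ell$. So $Y_0,\dots,Y_n$ are distinct, contradicting the choice of $n$. This proves $(*)$.

Now apply $(*)$ $\omega$ times. After each application, use \ref{a4} to extend $\tp(x,\acl(N+\bar s))$ to a free type over a larger small closed model. We get sequences $\bar s^m$ $(m<\omega)$ of true pairs, whose sets of second coordinates are pairwise disjoint. The formulas ``no member of $\Theta(v)$ fits $\bar s^m$ at $v$'' are jointly consistent, so some $x\in Q(M)$ satisfies them all.

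For each $Y\in\Theta(x)$, the definable set $Y\mathbin{\triangle}F^{-1}[x]$ contains a first coordinate from every $\bar s^m$. So its image under $F$ is infinite, and by \ref{d3} it is not small.
\end{PROOF}

\begin{PROOF}[Proof of Theorem \ref{main}]{\ref{main}}
By \ref{c4}(2), only clause (c) remains. Suppose $F$ is measurable in $M$ and not definable. By \ref{e1} and \ref{e2}, it is wild in $M$.

For each finite set of schemes over $M$, fix a small set of witnesses to wildness: an element $x$, and $\mu$ suitable points $c$ for each $Y$. Let $E$ be a club of full ordinals $\delta$ such that $M_\delta$ is closed and contains the witnesses for all finite sets of schemes over it. By \ref{z4}(6), choose $\delta\in W\cap E$ such that $S=\{i:\gamma^\delta_{i+1}\in E\}$ is stationary.

Let $A$ be given by \ref{d6} for $M_\delta$, and take $\beta>\delta$ with $A\subseteq M_\beta$. Each of the following holds for a club of $i$, so we can choose $i\in S$ satisfying them all:
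\begin{itemize}
\item $N=M_{\delta,i}$ is closed and $F\rest N$ is wild in $N$;
\item $N\subseteq M_{\gamma^\delta_i}$ and $N\in\gA_{\gamma^\delta_i}$ (by \ref{c4}(3));
\item $A\subseteq M_{\beta,i}$, $\delta\in w_{\beta,i}$, and $\otimes_\beta$(a) holds for $\delta$ and $i$.
\end{itemize}
Let $N'=M_{\gamma^\delta_{i+1}}$. We check all four conditions of \ref{b2}, which is a contradiction. Condition (a) holds by the choice of $i$.

For (b), let $X\in\cX_N$ be a subset of $P(N)$. Then $X\in\gA_{\gamma^\delta_i}$, and so $\gA_{\gamma^\delta_i}$ contains the type saying that $x'\in Q$ has trace $X$ on $P(N)$. As $\gamma^\delta_{i+1}$ is full, some $x'\in N'$ realizes this type. As $N'$ is closed, $F^{-1}[x']$ is definable over $N'$.

For (c), since $\delta$ is full, $N$ is the task of kind (T3) at some first $\xi\in[\gamma^\delta_{i+1},\delta)$. The tuple $\bar b=\bar z_\xi$ lies in $M_\delta$ and realizes $\Av(U_N,N')$. It is the tuple from which $\cK^\delta_i$ was defined.

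For (d), let $v\in V'\in\cV_N$ and $K=\Rang(\bar b\rest V')\in\cK^\delta_i$. Let $d$ be the canonical parameter of $F^{-1}[b_v]$, or the element $F(b_v)$, according to the case. Then $d\in M_\delta$ because $M_\delta$ is closed, and $d\in\acl(A+b_v)$ by the choice of $A$. Hence
\[
d\in B_{\beta,i}(\delta,K)\cap M_\delta=\acl(N\cup K),
\]
as required.
\end{PROOF}

\section{Boolean rings and compactness}

Recall that an embedding of Boolean rings is \emph{complete} if it maps maximal antichains to maximal antichains. Call $(P,Q,R)$ \emph{extensional} if distinct members of $Q$ give distinct subsets of $P$.

\begin{conclusion}\label{f1}
For every $T$ as in \ref{main}, the model $M$ satisfies the following.

\noindent 1) If $\mathbf B_1,\mathbf B_2$ are Boolean rings interpreted in $M$ and $\mathbf B_2$ is atomic, then every complete embedding of $\mathbf B_1$ into $\mathbf B_2$ is definable. In particular, so is every isomorphism.

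\noindent 2) Every isomorphism between extensional independent relations interpreted in $M$ is definable.

\noindent 3) Every isomorphism between pseudo-finite fields of characteristic $\ne2$ interpreted in $M$ is definable.
\end{conclusion}

\begin{PROOF}{\ref{f1}}
1) Let $f$ be the embedding and let $c$ be an atom of $\mathbf B_2$. The non-zero $b$ with $f(b)\cap c=0$ are not dense in $\mathbf B_1$, since otherwise they would include a maximal antichain. So there is $b\ne0$ such that $c\le f(b')$ for every non-zero $b'\le b$. Such a $b$ is an atom; call it $F(c)$. Then
\[
F(c)\le x\Leftrightarrow c\le f(x)\qquad\text{for all }x\in\mathbf B_1 .
\]
The relation $\le$ between atoms and elements of $\mathbf B_1$ is independent, and $F$ is measurable for it. So $F$ is definable. Finally, $f(x)$ is the unique element whose set of atoms is $F^{-1}[x]$.

2) Let $\pi:(P_1,Q_1,R_1)\to(P_2,Q_2,R_2)$ be an isomorphism. Then $\pi\rest P_1$ is measurable, hence definable. By extensionality, $\pi\rest Q_1$ is definable from it.

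3) In such a field, the relation ``$a+x$ is a non-zero square'' has the strong independence property, by Weil's bound for character sums (see \cite{Du}). An isomorphism is measurable for this relation.
\end{PROOF}

Clause (3) of \cite[5.2]{Sh:482} makes sense only for theories of sets, and for them our model satisfies it too.

\begin{conclusion}\label{f2}
Let $T$ be the theory of an expansion of $(\cH(\theta),\in)$, with $\theta$ infinite. Then $M$ has a $\subseteq$-increasing $\lambda^+$-sequence of pseudo-finite sets which is cofinal among the pseudo-finite sets. If $Y\subseteq M$ has definable intersection with each of them, then $Y$ is definable.
\end{conclusion}

\begin{PROOF}{\ref{f2}}
Membership in pseudo-finite sets is an independent relation. When it is the task at $\alpha$, the pseudo-finite set $z_0$ contains every element of $M_\alpha$ of the home sort. So the union of the pseudo-finite members of $z_0$ includes each pseudo-finite set of $M_\alpha$. These unions form the required sequence.

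Given $Y$, let $F(c)=\langle c,1\rangle$ for $c\in Y$ and $F(c)=\langle c,0\rangle$ otherwise. Since $Y$ has definable intersection with every pseudo-finite set, $F$ is measurable. So $F$, and hence $Y$, is definable.
\end{PROOF}

\begin{conclusion}\label{f3}
Let $\psi$ be a sentence all of whose models are extensional independent relations. Extend first order logic by second order quantifiers over isomorphisms between interpreted models of $\psi$, and over complete embeddings of an interpreted Boolean ring into an atomic one. The resulting logic is compact.
\end{conclusion}

\begin{PROOF}{\ref{f3}}
We use the usual argument, as in \cite[\S1]{MkSh:375}. Let $\Sigma$ be finitely satisfiable. For each finite part of $\Sigma$ take a model, and add sorts for all its finitary relations. In these expansions, each formula of the logic has a first order translation.

Let $T$ be the theory of an ultraproduct of the expansions in which all translations of members of $\Sigma$ hold. If its home sort is finite, we are done. Otherwise let $M$ be given by \ref{main}. By \ref{f1} and comprehension, every map over which the new quantifiers range is represented in $M$. By induction on formulas, each formula is equivalent in $M$ to its translation. So the home sort of $M$ is a model of $\Sigma$.
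\end{PROOF}

Atoms enter our proof through \ref{a3}(1), and through the fact that $F$ is defined at the limit points used in \ref{b2}. So the following is left open.

\begin{question}\label{f4}
Does ZFC prove \ref{f1}(1) for every complete $T$, for a suitable model, without the assumption that $\mathbf B_2$ is atomic?
\end{question}

\end{document}
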